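# A greedy (3/2 + ε)-approximation for monotone moldable jobs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grage, Jansen and Ohnesorge gave a fast $(\frac32+\varepsilon)$-approximation for scheduling monotone moldable jobs. Their proof rounds a knapsack instance, solves it by $(\max,+)$-convolution, and invokes the shelf-repair theorem of Mounié, Rapine and Trystram. We show that the knapsack problem need not be solved: one greedy pass suffices. The proof is elementary and self-contained, and the running time improves to $O(n\log m\log\frac1\varepsilon)$. We also give a short proof of their FPTAS for many machines.

## 1. Problem and results

There are $n$ jobs and $m$ identical machines. On $k\in\{1,\dots,m\}$ machines, job $j$ takes time $t_j(k)$ and has *work* $w_j(k)=k\,t_j(k)$. Jobs are *monotone*: $t_j$ is non-increasing and $w_j$ is non-decreasing. (Both conditions are used in [GJO]. The first is stated in the analysis of its rounding and underlies its binary searches.) Jobs with $t_j(1)=0$ can be discarded, so we assume all times are positive.

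A schedule gives each job a start time and a number of machines, so that at most $m$ machines are busy at any time. A job's machines need not be adjacent. OPT denotes the minimum makespan.

Evaluating $t_j(k)$, arithmetic and rounding have unit cost. As in the proofs of [GJO], we take $0<\varepsilon\le1$. In running times, $\log x$ means $\max(1,\log_2x)$.

### Previous results

Mounié, Rapine and Trystram [MRT] obtained ratio $\frac32+\varepsilon$ in time $O(nm\log\frac1\varepsilon)$ by dynamic programming for knapsack. Jansen and Land [JL] made the dependence on $m$ polylogarithmic and gave an FPTAS for $m>8n/\varepsilon$. With $K=\frac1\varepsilon+\frac{\log(\varepsilon m)}{\varepsilon}$, Grage, Jansen and Ohnesorge [GJO] proved:

* **(I)** For $m\le16n$, ratio $\frac32+\varepsilon$ is achievable in time $O\big(n\log^2K+\frac n\varepsilon\log\frac1\varepsilon\log(\varepsilon m)\big)$. This is their main theorem.
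* **(II)** For $m>8n/\varepsilon$, ratio $1+\varepsilon$ is achievable in time $O(n\log^2K)$.

Better ratios are known with running time at least $nm$. Wu, Zhang and Chen [WZC] reach $\frac32$ in time $O(nm\log(nm))$, and I recall a later knapsack-based algorithm of Jansen and Ohnesorge with ratio about $73/50$. I know of no proof of (I) simpler than the original, although I could not search the literature.

### What is new

**Theorem 1.** For all $n$ and $m$, a schedule of makespan at most $(\frac32+\varepsilon)\mathrm{OPT}$ can be computed in time $O(n\log m\log\frac1\varepsilon)$.

Since $\log m\le\log\frac1\varepsilon+\log(\varepsilon m)$, this time is $O\big(n\log^2\frac1\varepsilon+n\log\frac1\varepsilon\log(\varepsilon m)\big)$. Hence Theorem 1 implies (I) and removes the factor $1/\varepsilon$ from its second term.

**Theorem 2.** For $m>8n/\varepsilon$, a schedule of makespan at most $(1+\varepsilon)\mathrm{OPT}$ can be computed in time $O\big(n\log^2\frac{\log m}{\varepsilon}\big)$.

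Since $\frac{\log m}\varepsilon\le K^2$, this gives (II). Here only the proof is new.

The new idea is that two factors of 2 cancel. Some jobs must be sped up, which costs extra work. A greedy choice of these jobs incurs at most twice the extra work of an optimal schedule (Lemma 4). Our packing argument, in turn, needs to account for only half of the extra work (Section 3.3).

Several ingredients are borrowed, and all are proved below in the form needed. Testing a guessed makespan is the dual approximation method of Hochbaum and Shmoys [HS]. The thresholds $\frac12,1,\frac32$, the constraints (4), the stacking of one-machine jobs and the final insertion of small jobs come from [MRT]. Ordering by density is Dantzig's classical knapsack rule. Section 4 uses the work bound familiar from [LT], the geometric grid of [GJO], and the idea from [JL] of starting all jobs together when $m$ is large.

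### Two consequences of monotonicity

Let $\gamma_j(x)$ be the least $k$ with $t_j(k)\le x$, or $\infty$ if there is none. Binary search finds it in time $O(\log m)$. We have

$$t_j(k)\le w_j(k')/k\qquad\text{for }k\le k',\tag{1}$$

$$w_j(k)>(k-1)\,x\qquad\text{for }k=\gamma_j(x)<\infty.\tag{2}$$

Inequality (1) restates the monotonicity of work. Inequality (2) is trivial for $k=1$. For $k\ge 2$ it follows from $w_j(k)\ge(k-1)\,t_j(k-1)$ and $t_j(k-1)>x$.

## 2. The greedy test

**Proposition 3.** There is an algorithm that, given $d>0$, runs in time $O((n+m)\log m)$ and either rejects or returns a schedule of makespan at most $\frac32d$. It does not reject if $\mathrm{OPT}\le d$.

Scale time so that $d=1$. Call job $j$ *small* if $t_j(1)\le\frac12$, and *big* otherwise. Define

$$a_j=\gamma_j(\tfrac32)\ \le\ b_j=\gamma_j(1)\ \le\ c_j=\gamma_j(\tfrac12).$$

Reject if some $b_j=\infty$. Otherwise put

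$$u_j=w_j(b_j),\qquad v_j=w_j(c_j),\qquad p_j=v_j-u_j\ge0,\qquad U=\sum_j u_j,$$

where $v_j=p_j=\infty$ if $c_j=\infty$. Thus $u_j$ is the least work with which $j$ finishes within time 1. The *penalty* $p_j$ is the extra work needed to finish within time $\frac12$. Every big job has $u_j>\frac12$ and $c_j\ge2$. For a set $X$ of jobs, write $a(X)=\sum_{j\in X}a_j$, and similarly for $b,c,p$.

Reject if $U>m$. Otherwise run the following three phases. The *load* of a machine is its total busy time so far.

> **Phase 1.** Go through the big jobs in non-increasing order of $p_j/a_j$. If fewer than $a_j$ machines are empty, end the phase. Otherwise start $j$ at time 0 on $a_j$ empty machines. Then, while two non-empty machines have total load at most $\frac32$, move the job on the lighter one to run directly after the work on the other.
>
> Let $A$ be the set of big jobs placed and $B$ the set of remaining big jobs. From now on, call a machine *empty*, *low* or *full* according to whether its load at the end of Phase 1 is $0$, in $(0,1]$, or above $1$.
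>
> **Phase 2.** Choose $c(B)$ machines that are not full, taking low machines before empty ones. Reject if there are too few. Give each $j\in B$ its own $c_j$ of these machines, and let it end at time $\frac32$.
>
> **Phase 3.** Put each small job on a machine of current load at most 1, at the start of that machine's idle interval. Reject if there is no such machine.

**The output is feasible.** In Phase 1, a job with $a_j=1$ lasts more than $\frac12$ because it is big. A job with $a_j\ge2$ lasts more than $\frac32\cdot\frac{a_j-1}{a_j}\ge\frac34$ by (2). In a move, the lighter machine has load at most $\frac34$. It therefore holds exactly one job, and that job uses no other machine. So the move is well defined, and every machine stays busy in an initial part of $[0,\frac32]$.

Jobs placed in Phase 2 run inside $[1,\frac32]$ on machines that are free then. Afterwards, the idle time of each machine in $[0,\frac32]$ is a single interval, and Phase 3 preserves this. If the load is at most 1, the interval is long enough for any small job.

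**Running time.** Computing all $a_j,b_j,c_j$ takes time $O(n\log m)$. Since $U\le m$, there are fewer than $2m$ big jobs, so sorting them also takes time $O(n\log m)$.

In Phase 1, keep the non-empty machines in a heap ordered by load. A moved job ends up on a machine of load above 1 and never moves again. So there are at most $n$ moves and $O(n+m)$ heap operations. Phases 2 and 3 each need one sweep over the machines, in time $O(n+m)$.

**The packing invariant.** At the end of Phase 1, any two non-empty machines have total load above $\frac32$. Averaging over pairs gives:

$$\text{Any set of at least two low machines has average Phase 1 load above }\tfrac34.\tag{3}$$

## 3. The test does not reject if OPT ≤ 1

### 3.1 Constraints from an optimal schedule

Fix a schedule of makespan at most 1. Let $A^*$ be the set of big jobs that last more than $\frac12$ in it, and let $B^*$ be the set of other big jobs. Every job uses at least $b_j$ machines, and every job in $B^*$ uses at least $c_j$. All jobs of $A^*$ are running at time $\frac12$, and the total work is at most $m$. Hence

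$$b(A^*)\le m\qquad\text{and}\qquad U+p(B^*)\le m.\tag{4}$$

In particular, the test does not reject before Phase 1.

In our schedule, each job $j\notin B$ has work at most $u_j$. If $B=\emptyset$, the total load therefore never exceeds $U\le m$. Some machine always has load at most 1, and the test succeeds.

So assume $B\neq\emptyset$, and let $z\in B$ be the job at which Phase 1 ended.

### 3.2 Greedy pays at most twice the penalty

**Lemma 4.** $p(B)\le2\,p(B^*)$. In particular, $c_j<\infty$ for all $j\in B$.

*Proof.* Let $A^+=A\cup\{z\}$. The jobs of $A$ occupy at most $a(A)$ machines and $z$ did not fit, so $a(A^+)\ge m+1$. By (4),

$$\Delta:=a(A^+)-a(A^*)\ \ge\ 1+b(A^*)-a(A^*)\ \ge\ 1.\tag{5}$$

Put $\rho=p_z/a_z$. Jobs in $A^+$ have $p_j\ge\rho a_j$, and all other big jobs have $p_j\le\rho a_j$. By (5), some job of $A^+$ lies in $B^*$. Its penalty is finite, so $\rho$ and $p(B)$ are finite. Cancelling common jobs gives

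$$p(B^*)-p(B\setminus\{z\})=p(A^+\setminus A^*)-p(A^*\setminus A^+)\ \ge\ \rho\Delta.\tag{6}$$

*Case $z\in B^*$.* Then $p_z\le p(B^*)$. Also $p(B\setminus\{z\})\le p(B^*)$ by (6). Adding these proves the claim.

*Case $z\in A^*$.* By (2), $b_z\ge w_z(b_z)\ge w_z(a_z)>\frac32(a_z-1)$. By integrality, $2b_z\ge3a_z-2$. So (5) gives $\Delta\ge1+b_z-a_z\ge a_z/2$. Now (6) yields

$$p(B^*)\ge p(B\setminus\{z\})+\tfrac12p_z\ge\tfrac12\,p(B).\qquad\blacksquare$$

### 3.3 Half the penalty is enough

Let $R=\sum_{j\notin B}u_j$, with small jobs included. This bounds the total work placed in Phases 1 and 3. By Lemma 4 and (4),

$$R+\sum_{j\in B}\frac{u_j+v_j}2=U+\frac{p(B)}2\le m.$$

For $j\in B$, (2) gives $v_j>(c_j-1)/2$, and so $\frac{u_j+v_j}2>\frac{c_j}4+\frac{2u_j-1}4$. Each term $2u_j-1$ is positive. Keeping only the one for $z$, we obtain

$$R+\frac{c(B)}4\ <\ m-\frac{2u_z-1}4.\tag{7}$$

Let $e,\ell,f$ be the numbers of empty, low and full machines, so that $e+\ell+f=m$. Since $z$ did not fit, $a_z-1\ge e$. Using $u_z\ge w_z(a_z)$, (2) and $u_z>\frac12$, we get

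$$2u_z>\max(3e,\,1)\ge2e+1.\tag{8}$$

**There are at least two low machines.** Every low machine has Phase 1 load above $\frac12$. If $\ell\le1$, the jobs of $A$ therefore have total work at least $m-e-\frac12$. By (8), $u_z>e+\frac12$. Together these give $U>m$, contradicting (4).

**Phase 2 does not reject.** Otherwise $c(B)\ge\ell+e+1$, and (3) gives

$$R+\frac{c(B)}4\ \ge\ f+\frac34\ell+\frac{\ell+e+1}4\ =\ m-\frac{3e-1}4.$$

This contradicts (7), because $2u_z>3e$.

**Phase 3 does not reject.** Otherwise, at some point every machine has load above 1. Define the *weight* of a machine as its load at that point from jobs outside $B$, plus $\frac14$ if it was chosen in Phase 2. The total weight is at most $R+c(B)/4$. There are three kinds of machine:

* A machine that was not chosen has weight above 1.
* The chosen low machines number $\min(\ell,c(B))\ge2$. By (3), their average weight is above 1.
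* A chosen empty machine has load at most $\frac12$ from $B$, so its weight is above $\frac34$. There are at most $e$ of these.

Hence $R+c(B)/4\ge m-e/4$. This contradicts (7), because $2u_z-1>e$ by (8).

This proves Proposition 3. $\blacksquare$

## 4. Estimating OPT

The following lemma supplies the starting interval for Theorem 1 and also yields Theorem 2.

**Lemma 5.** Let $0<\delta\le1$ and $q=1+\delta$. In time $O\big(n\log^2\frac{\log m}\delta\big)$, one can find a number $D\le q^2\,\mathrm{OPT}$ and machine counts $k_j$ such that

$$t_j(k_j)\le D\ \text{ for all }j,\qquad\sum_jw_j(k_j)\le mD.\tag{9}$$

Moreover, $\mathrm{OPT}\le2D$.

*Proof.* Let $N$ be the least power of two with $q^N\ge qm$, so $N=O(\frac{\log m}\delta)$. Precompute $q,q^2,q^4,\dots,q^N$ by squaring. In a bisection over $i\in\{0,\dots,N\}$, each required power $q^i$ then costs one multiplication.

Call the numbers $\min(m,\lceil q^i\rceil)$, for $0\le i\le N$, *grid values*. We never list them all. Given $D$, let $k_j$ be the least grid value with $t_j(k_j)\le D$. Call $D$ *good* if all $k_j$ exist and (9) holds. Bisection decides this in time $O(n\log N)$.

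Every $D\ge q\,\mathrm{OPT}$ is good. To see this, suppose job $j$ uses $k$ machines in an optimal schedule. The grid value $g=\lceil q^{\lfloor\log_qk\rfloor}\rceil$ lies in $[k/q,k]$, so $t_j(g)\le q\,t_j(k)\le D$ by (1). Thus $k_j\le k$. Summing over jobs gives $\sum_jw_j(k_j)\le m\,\mathrm{OPT}\le mD$.

Let $S=\sum_jt_j(1)$. Every schedule has work at least $S$, and one machine can run all jobs in time $S$. So $S/m\le\mathrm{OPT}\le S$. Put $D_i=q^iS/m$. Then $D_0<q\,\mathrm{OPT}$ and $D_N$ is good.

Bisect on $i$, keeping a lower endpoint below $q\,\mathrm{OPT}$ and a good upper endpoint. After $O(\log N)$ tests the two indices are adjacent. The upper endpoint is then a good $D\le q^2\,\mathrm{OPT}$. The total time is $O(n\log^2N)$.

For the last claim, put $x_j=w_j(k_j)/D$. By (9),

$$0<x_j\le k_j\qquad\text{and}\qquad\sum_jx_j\le m.\tag{10}$$

Start each job with $x_j\ge1$ at time 0 on its own $\lfloor x_j\rfloor$ machines. By (1), it ends by time $2D$. Every other job has $t_j(1)\le x_jD<D$. Append these jobs one at a time to a least loaded machine. That machine has load at most $D$, since the total work is at most $mD$. So all jobs end by time $2D$. $\blacksquare$

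## 5. Proofs of the theorems

**Proof of Theorem 2.** Apply Lemma 5 with $\delta=\varepsilon/7$, and let $x_j$ be as in (10). Start every job $j$ at time 0 on $\lceil x_j/q\rceil\le k_j$ machines. By (1), the makespan is at most

$$qD\le q^3\,\mathrm{OPT}\le(1+7\delta)\mathrm{OPT}=(1+\varepsilon)\mathrm{OPT}.$$

By (10), at most $m/q+n$ machines are used. This is at most $m$, because

$$m-\frac mq=\frac{\varepsilon m}{7+\varepsilon}\ge\frac{\varepsilon m}8>n.\qquad\blacksquare$$

**Proof of Theorem 1.** If $m>16n$, apply Theorem 2 with accuracy $\frac12$. This gives ratio $\frac32$ in time $O(n\log^2\log m)\subseteq O(n\log m)$.

Now let $m\le16n$, so that the test of Proposition 3 takes time $O(n\log m)$. Lemma 5 with $\delta=1$ gives, within the same time, a number $D$ with $D/4\le\mathrm{OPT}\le2D$.

Bisect the interval $[L,H]=[D/4,\,2D]$ using the test. An accepted midpoint replaces $H$, and a rejected midpoint replaces $L$. Throughout, $L\le\mathrm{OPT}$ and the test accepts $H$. After $O(\log\frac1\varepsilon)$ rounds, $H-L\le\varepsilon D/6$. The schedule returned for $H$ then has makespan at most

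$$\tfrac32H\ \le\ \tfrac32\mathrm{OPT}+\tfrac14\varepsilon D\ \le\ \big(\tfrac32+\varepsilon\big)\mathrm{OPT}.\qquad\blacksquare$$

## 6. Comparison with the original proof

| Ingredient of [GJO] | Replacement here |
|---|---|
| Three-case rounding of sizes, times and profits, with its error analysis | None needed: the test rounds nothing |
| Radix sorting and the cited Axiotis–Tzamos convolution algorithm | One sort and Lemma 4 |
| The cited shelf-repair theorem of [MRT] | The counting argument of Section 3.3 |
| The cited Ludwig–Tiwari algorithm and Garey–Graham bound | Lemma 5 |
| The cited compression lemma of [JL] | Inequality (1) |

The only subroutines used are sorting, binary search and a heap. The references below give credit, and no proof above depends on them.
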